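\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Algebraic and holonomic Bergman kernels in $\bC^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset\bC^n$, $n\geq2$, be a smoothly bounded pseudoconvex domain with Bergman kernel $K$. We show that if $K$ is holonomic of rank $R$, for instance algebraic of degree $R$, then the D'Angelo type of $\partial G$ is at most $2R$. The bound is sharp for all $n$ and $R$. In particular, a rational Bergman kernel forces strong pseudoconvexity. The same method gives the converse of Fefferman's theorem: $K$ has a Fefferman expansion only if $G$ is strongly pseudoconvex. For Reinhardt domains we obtain a complete classification. The kernel is holonomic exactly for the nested egg domains, algebraic exactly for those nested in a single chain, and rational only for the ball.
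\end{abstract}

\maketitle

\section{Introduction}

Few domains have a Bergman kernel that is known in closed form, and one would like to know what such a formula says about the domain. Ebenfelt, Xiao and Xu studied this question for algebraic kernels in dimension two.

\begin{thmA}[\cite{EXX1,EXX2}]
Let $G\subset\bC^2$ be a smoothly bounded pseudoconvex domain whose Bergman kernel is algebraic of degree $d$. Then every boundary point has type at most $2d$. If $G$ is strongly pseudoconvex, in particular if $d=1$, then $G$ is biholomorphic to the ball.
\end{thmA}

Both assertions use tools special to $\bC^2$. The first rests on the expansion of the Bergman kernel at points of finite type due to Hsiao and Savale \cite{HS}, and the second on the two-dimensional case of the Ramadanov Conjecture. In higher dimensions the type can be attained by singular curves and need not be upper semicontinuous. Moreover, the second assertion fails for a three-dimensional Stein space with one singular point \cite{EXX1}.

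Most known formulas for nonhomogeneous domains concern Reinhardt domains. D'Angelo \cite{DA78,DA94} computed the kernel of the egg $\{|z|^2+|w|^{2s}<1\}$, which is algebraic for integer $s$. Francsics and Hanges \cite{FH} expressed the kernel of $\{\sum|z_j|^{2s_j}<1\}$ by hypergeometric functions. Further formulas are in \cite{BFS,Pa,Huo,CKMM}. Algebraic and hypergeometric functions both belong to the following class.

\begin{defn}[Holonomic rank]
A real-analytic function $f$ on a domain in $\bC^n$ is \emph{holonomic} if its derivatives $\partial^\alpha\bar\partial^\beta f$ span a finite-dimensional vector space over the field $\bC(z,\bar z)$ of rational functions. The dimension is the \emph{rank} of $f$.
\end{defn}

If $f$ is algebraic of degree $d=[\bC(z,\bar z,f):\bC(z,\bar z)]$, then its derivatives lie in $\bC(z,\bar z,f)$, so $f$ is holonomic of rank at most $d$.

Throughout, $n\geq2$, smooth means $C^\infty$, and $K=K(z,\bar z)$ is the Bergman kernel of $G$. We let $\rho$ be a smooth defining function, positive in $G$. The D'Angelo type $r(\xi)$ at $\xi\in\partial G$ is the supremum of $\ord_0(\rho\circ\gamma)/\ord_0(\gamma-\xi)$ over nonconstant germs of holomorphic curves with $\gamma(0)=\xi$; see \cite{DA82}. Our first main result is the following.

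\begin{thm}\label{type thm}
Let $G\subset\bC^n$ be a smoothly bounded pseudoconvex domain whose Bergman kernel is holonomic of rank $R$. Then $\partial G$ is real algebraic and
\[
r(\xi)\leq 2R\qquad\text{for all }\xi\in\partial G.
\]
In particular, $r(\xi)\leq2d$ if $K$ is algebraic of degree $d$.
\end{thm}

A null vector of the Levi form is tangent to a smooth curve with order of contact at least $3$. Thus $r(\xi)\le 2$ means strong pseudoconvexity at $\xi$.

\begin{cor}\label{rational cor}
A smoothly bounded pseudoconvex domain in $\bC^n$ with rational Bergman kernel is strongly pseudoconvex.
\end{cor}

The proof of Theorem \ref{type thm} uses no asymptotic expansion of $K$. It also shows that Fefferman's expansion \cite{Fe} characterizes strong pseudoconvexity. Neither finite type nor real analyticity is assumed here.

\begin{thm}\label{Fefferman thm}
Let $G\subset\bC^n$ be a smoothly bounded pseudoconvex domain. Suppose that
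\[
K=\phi\,\rho^{-k}+\psi\log\rho\quad\text{on }G
\]
for an integer $k$ and some $\phi,\psi\in C^\infty(\overline G)$. Then $G$ is strongly pseudoconvex.
\end{thm}

Our second main result determines the smoothly bounded pseudoconvex Reinhardt domains whose kernels are holonomic, algebraic or rational.

\begin{defn}[Nested eggs and chain eggs]\label{egg def}
The \emph{egg polynomials} are defined recursively. Each $|z_j|^2$ is one. If $P_1,\dots,P_k$, $k\geq2$, are egg polynomials in pairwise disjoint sets of variables and $s_1,\dots,s_k$ are positive integers, then $P_1^{s_1}+\dots+P_k^{s_k}$ is one. A \emph{nested egg} is a domain $\{P<1\}$, where $P$ is an egg polynomial involving all the variables.

A \emph{chain egg} with exponents $s_1,\dots,s_k\geq2$, $k\geq0$, is a nested egg $\{P_k<1\}$, where the variables are split into nonempty blocks $z^{(0)},\dots,z^{(k)}$ and
\[
P_0=|z^{(0)}|^2,\qquad P_i=P_{i-1}^{s_i}+|z^{(i)}|^2.
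\]
\end{defn}

An egg polynomial is a weighted homogeneous sum of squared moduli of monomials, so nested eggs are smoothly bounded and pseudoconvex. The chain egg with $k=0$ is the ball. A \emph{dilation} will mean a map $z\mapsto(c_1z_1,\dots,c_nz_n)$ with all $c_j>0$.

\begin{thm}\label{Reinhardt thm}
Let $G\subset\bC^n$ be a smoothly bounded pseudoconvex Reinhardt domain, not necessarily complete. Then, up to a dilation:
\begin{itemize}
\item[(a)] $K$ is holonomic if and only if $G$ is a nested egg.
\item[(b)] $K$ is algebraic if and only if $G$ is a chain egg. In this case the degree of $K$, the rank of $K$ and $\frac12\max r(\xi)$ all equal $s_1\cdots s_k$.
\item[(c)] $K$ is rational if and only if $G$ is the unit ball.
\end{itemize}
\end{thm}

\begin{rmk}
By (b), Theorem \ref{type thm} is sharp for every $n$ and $R$. By (a), the kernel of a strongly pseudoconvex Reinhardt domain is never holonomic unless the domain is a dilated ball. The new content of Theorem \ref{Reinhardt thm} lies in the ``only if'' statements and the exact degree. The norms of monomials on nested eggs come from a known computation \cite{DA94,JT}, and our summation for chain eggs is an instance of the lifting methods of \cite{BFS,Huo}.
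\end{rmk}

\begin{rmk}
We do not settle the question, raised in \cite{EXX1}, whether every strongly pseudoconvex domain in $\bC^n$, $n\geq3$, with algebraic Bergman kernel is biholomorphic to the ball. Corollary \ref{rational cor} reduces the case of rational kernels on pseudoconvex domains to this question.
\end{rmk}

Section \ref{sec type} contains the proofs of Theorems \ref{type thm} and \ref{Fefferman thm}. Part (a) of Theorem \ref{Reinhardt thm} is proved in Section \ref{sec hol}, and parts (b) and (c) in Section \ref{sec alg}. In Section \ref{sec general} we state a conjecture for domains without symmetry and prove a local result towards it.

\section{Proofs of Theorems \ref{type thm} and \ref{Fefferman thm}}\label{sec type}

In this section $G$ is smoothly bounded and pseudoconvex. By \cite{OT},
\begin{equation}\label{lower}
K\geq c\rho^{-2}\quad\text{on }G.
\end{equation}

\begin{lemma}\label{boundary lemma}
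Suppose $K$ is holonomic of rank $R$. Then there are derivatives $g_1=K,g_2,\dots,g_R$ of $K$ and a polynomial $B(z,\bar z)\not\equiv0$ such that every derivative of $K$ of order at most $L$ has the form
\begin{equation}\label{basis}
B^{-L}(p_1g_1+\dots+p_Rg_R),\qquad p_l\in\bC[z,\bar z],\quad\deg p_l\leq CL.
\end{equation}
The polynomial $B$ vanishes on $\partial G$, and $\partial G$ is real algebraic and of finite type.
\end{lemma}

\begin{proof}
Choose a basis $g=(g_1,\dots,g_R)^t$ among the derivatives, with $g_1=K$. Then $dg=B^{-1}\omega g$ for a polynomial $B$ and a matrix $\omega$ of polynomial $1$-forms, and \eqref{basis} follows by induction. If $B(\xi)\neq0$ at some $\xi\in\partial G$, this linear system shows that $g$ is bounded along the inner normal at $\xi$, contrary to \eqref{lower}. So $B=0$ on $\partial G$. By Malgrange's theorem, applied as in \cite[Proposition 5.1]{EXX1}, $\partial G$ is real analytic and real algebraic. Being compact, it is of finite type \cite{DF,DA82}.
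\end{proof}

For $q\in G$, let $\cJ_k(q)$ be the space of functionals $\mu(f)=\sum_{|\alpha|\leq k}c_\alpha\partial^\alpha f(q)$ on the Bergman space $A^2(G)$. We put $|\mu|=\max|c_\alpha|$. The dual norm is given by
\begin{equation}\label{norm}
\|\mu\|^2=\sum c_\alpha\bar c_\beta\,\partial^\alpha\bar\partial^\beta K(q,\bar q).
\end{equation}
A holomorphic polynomial $g$ acts on $\cJ_k(q)$ by $(g\mu)(f)=\mu(gf)$.

Let $W$ be the set of boundary points of infinite type. It is compact \cite{DA82}. We call $\xi\in\partial G$ \emph{admissible} if some real linear function $\Lambda$ satisfies $\Lambda(w)<\Lambda(\xi)$ for all $w\in W\setminus\{\xi\}$. If $W$ is empty, every boundary point is admissible.

\begin{prop}\label{concentration}
Let $\xi$ be admissible. Then for all $k$ and $j$,
\[
\sup_{0\neq\mu\in\cJ_k(q)}\frac{\|(z_j-q_j)\mu\|}{\|\mu\|}\longrightarrow0\qquad\text{as }q\to\xi.
\]
\end{prop}

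\begin{proof}
Let $q^i\to\xi$, let $\mu_i\in\cJ_k(q^i)$ have norm one, and let $F_i\in A^2(G)$ represent $\mu_i$.

\textbf{Step 1.} \emph{If $U$ is a ball centered at $\xi$, then for large $i$}
\begin{equation}\label{local}
|\mu_i(f)|\leq C_U\|f\|_{L^2(G\cap U)},\qquad f\in A^2(G\cap U).
\end{equation}
Take $\chi\in C_0^\infty(U)$ equal to $1$ near $\xi$. Solve $\bar\partial u=f\bar\partial\chi$ on $G$ by H\"ormander's theorem \cite{Ho}, with the weight $2(n+k)\log|z-q^i|+|z|^2$. Then $\chi f-u$ is holomorphic on $G$, has the same $k$-jet as $f$ at $q^i$, and has norm at most $C_U\|f\|$. This proves \eqref{local}. By the Riesz theorem it follows that $F_i=\Pi u_i$, where $\Pi$ is the Bergman projection, $u_i$ vanishes outside $U$, and $\|u_i\|\leq C_U$.

\textbf{Step 2.} \emph{$F_i\to0$ weakly.} The holomorphic functions in $C^\infty(\overline G)$ are dense in $A^2(G)$ \cite{Ca80}, so it suffices to prove $|\mu_i|\to0$. If this fails, a subsequence of $\mu_i/|\mu_i|$ converges coefficientwise to a nonzero functional $f\mapsto\sum c_\alpha\partial^\alpha f(\xi)$. The limit satisfies an estimate \eqref{local} for $f$ holomorphic near $\overline{G\cap U}$. Apply it to $(z-\xi)^\alpha f$, where $|\alpha|$ is maximal with $c_\alpha\neq0$. We get $|f(\xi)|\leq C\|f\|_{L^2(G\cap U)}$.

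Let $\nu$ be the inner normal at $\xi$, and take $U$ so small that $\overline{G\cap U}+t\nu\subset G$ for small $t>0$. The choice $f(z)=K(z+t\nu,\overline{\xi+t\nu})$ gives $K\leq C^2$ at $\xi+t\nu$. This contradicts \eqref{lower}.

\textbf{Step 3.} \emph{$F_i\to0$ in $L^2$ near each $\eta\in\overline G\setminus(W\cup\{\xi\})$.} For $\eta\in G$ this follows from Step 2. If $\eta\in\partial G$, a subelliptic estimate holds at $\eta$ \cite{Ca87}. It implies the local Sobolev estimate
\[
\|\chi_1\Pi u\|_{H^1}\leq C\bigl(\|\chi_2u\|_{H^1}+\|u\|_{L^2}\bigr)
\]
for cutoff functions supported near $\eta$ with $\chi_2=1$ near the support of $\chi_1$; see \cite{Ko,Bo}. Choose $U$ disjoint from the support of $\chi_2$. By Step 1, $\chi_1F_i$ is bounded in $H^1$. Rellich's lemma and Step 2 give the assertion.

\textbf{Step 4.} Let $\mu_{i,1},\dots,\mu_{i,D}$ be an orthonormal basis of $\cJ_k(q^i)$, represented by $F_{i,1},\dots,F_{i,D}$. Consider the probability measures $\sigma_i=D^{-1}\sum_l|F_{i,l}|^2dV$. The function $g=z_j-q^i_j$ acts nilpotently on $\cJ_k(q^i)$, so its trace is zero:
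\[
0=\sum_l\mu_{i,l}(gF_{i,l})=D\int g\,d\sigma_i .
\]
Thus $\sigma_i$ has barycenter $q^i$. Every weak limit of $(\sigma_i)$ has barycenter $\xi$ and, by Step 3, is supported in $W\cup\{\xi\}$. Integrating $\Lambda$ shows that it is the point mass at $\xi$. Finally $|F_i|^2\leq\sum_l|F_{i,l}|^2$, and therefore
\[
\|g\mu_i\|^2\leq\int_G|gF_i|^2dV\leq D\int|z-q^i|^2d\sigma_i\longrightarrow0.\qedhere
\]
\end{proof}

A finite rank condition turns this qualitative decay into a power gain.

\begin{prop}\label{gain}
Let $\xi$ be admissible and let $v$ be a vector with $d\rho_\xi(v)>0$. Suppose there is a $\bC(t)$-vector space $V$ of germs of functions at $t=0^+$, with $\dim V\leq R$, such that every derivative of $K$, evaluated at $\xi+tv$, lies in $V+O(|\log t|)$. Then $r(\xi)\leq2R$.
\end{prop}

\begin{proof}
Let $\gamma$ be a holomorphic curve with $\ord_0(\gamma-\xi)=m\geq1$ and $\rho(\gamma(\tau))=O(|\tau|^M)$, $M\ge1$. We must show $M\leq2Rm$. After a reparametrization, $\gamma_j(\tau)=\xi_j+\tau^m$ for some $j$. Put $q=\xi+tv$. Let $\mu_{k,t}(f)$ be the coefficient of $\tau^{km}$ in $f(\gamma(\tau)+tv)$, and let $f_k(t)=\|\mu_{k,t}\|^2$. Then $\mu_{k,t}\in\cJ_{km}(q)$ and $(z_j-q_j)\mu_{k+1,t}=\mu_{k,t}$. Proposition \ref{concentration} and \eqref{lower} give
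\begin{equation}\label{increasing}
f_0\geq ct^{-2},\qquad f_k=o(f_{k+1})\quad\text{as }t\to0^+.
\end{equation}
For $|\tau|\leq ct^{1/M}$ we have $\rho(\gamma(\tau)+tv)\geq c't$. Hence $|f|\leq Ct^{-n}\|f\|$ on this disc for $f\in A^2(G)$, and Cauchy's estimate yields
\begin{equation}\label{Cauchy}
f_k(t)\leq C_k\,t^{-2n-2km/M}.
\end{equation}

By \eqref{norm}, each $f_k$ is a combination of derivatives of $K$ at $q$ with coefficients independent of $t$. As $\dim V\leq R$, there are polynomials $a_0,\dots,a_R$, not all vanishing at $0$, such that
\[
a_0(t)f_k+a_1(t)f_{k+1}+\dots+a_R(t)f_{k+R}=O(|\log t|).
\]
Let $l$ be the largest index with $a_l(0)\neq0$. By \eqref{increasing}, the terms before the $l$th and the right-hand side are $o(f_{k+l})$, while the terms after it are $O(tf_{k+R})$. Hence $f_{k+l}=O(tf_{k+R})$, and so $f_k=O(tf_{k+R})$. Iteration gives $f_{kR}\geq c_kt^{-k}$. Comparing with \eqref{Cauchy}, we find $k\leq2n+2kRm/M$ for all $k$. Thus $M\leq2Rm$.
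\end{proof}

\begin{proof}[Proof of Theorem \ref{type thm}]
By Lemma \ref{boundary lemma}, $\partial G$ is real algebraic and $W$ is empty. Given $\xi\in\partial G$, choose $v$ with $d\rho_\xi(v)>0$ so that $B$ does not vanish identically on the line $\xi+tv$. By \eqref{basis}, Proposition \ref{gain} applies with $V$ spanned by the restrictions of $g_1,\dots,g_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Fefferman thm}]
Every derivative of $K$ is again of the form $\phi'\rho^{-k'}+\psi'\log\rho$. Along an inner normal it is therefore a polynomial in $1/t$ plus $O(|\log t|)$. By Proposition \ref{gain} with $V=\bC(t)$, every admissible point has type at most $2$. If $W$ were nonempty, a point of $W$ farthest from the origin would be admissible, a contradiction. So $W$ is empty, and all boundary points are admissible and strongly pseudoconvex.
\end{proof}

\section{Proof of Theorem \ref{Reinhardt thm}, part (a)}\label{sec hol}

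Let $G$ be a smoothly bounded pseudoconvex Reinhardt domain with holonomic kernel. After a dilation, $G$ lies in the unit polydisc. Put $x_j=|z_j|^2$ and $u_j=\log x_j$. Let $X\subset(0,\infty)^n$ and $\Omega\subset\bR^n$ be the images of $G\cap(\bC^*)^n$ in these coordinates.

Number the variables so that $G$ meets $\{z_j=0\}$ exactly for $j\leq a$. By pseudoconvexity, $\Omega$ is convex and $G$ is complete in $z_1,\dots,z_a$. At a boundary point with $z_j=0$ the normal lies in $\{z_j=0\}$, by symmetry. Hence $|z_j|$ is bounded below on $G$ for $j>a$. By Lemma \ref{boundary lemma}, $\partial G$ contains no complex curve, so $\partial\Omega$ contains no segment. Define
\[
N(\la)=\int_\Omega e^{\la\cdot u}du=\int_Xx^{\la-\mathbf 1}dx,\qquad h(\la)=\sup_{u\in\Omega}\la\cdot u,
\]
where $\mathbf 1=(1,\dots,1)$. The integral converges if $\Real\la_j>0$ for $j\leq a$, and
\begin{equation}\label{series}
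K=\pi^{-n}\sum\frac{x^{\la-\mathbf 1}}{N(\la)},
\end{equation}
summed over $\la\in\bZ^n$ with $\la_1,\dots,\la_a\geq1$. We write $v>0$ if all entries of $v\in\bR^n$ are positive.

The proof has three stages. We show that $N$ satisfies first order recurrences, deduce a formula for $h$, and then use the next term in the asymptotics of $N$ to restrict that formula.

\begin{lemma}\label{N lemma}
\textup{(i)} The function $E(\la)=N(\la)/\prod_{j\leq a}\Gamma(\la_j)$ extends to an entire function.

\textup{(ii)} For $v>0$ and $\la\in\bC^n$, we have $N(\la+tv)/N(tv)\to e^{\la\cdot\nabla h(v)}$ as $t\to+\infty$. In particular, $E(\la+tv)\neq0$ for large $t$.
\end{lemma}

\begin{proof}
(i) We may take $\rho$ invariant under rotations of the variables. It is then a smooth function of $x$, by Whitney's theorem on even functions. Use a partition of unity to localize near a point of $\overline X$, and let $J\subset\{1,\dots,a\}$ index its vanishing coordinates. If $\rho=0$ at the point, then $\partial\rho/\partial x_l\neq0$ for some $l\notin J$. Integration in the variables $x_l$, $l\notin J$, therefore gives a smooth compactly supported function of $(x_j)_{j\in J}$, entire in $\la$. It remains to recall that $(x_j)_+^{\la_j-1}/\Gamma(\la_j)$ is an entire family of distributions.

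(ii) The superlevel sets of $v\cdot u$ on $\overline\Omega$ are compact, and the maximum is attained at a single point, namely $\nabla h(v)$. Outside a given neighborhood of this point, $v\cdot u\leq h(v)-\eta$ with $\eta>0$. That region contributes at most $e^{(t-t_0)(h(v)-\eta)}N(\Real\la+t_0v)$ to $|N(\la+tv)|$, for a fixed large $t_0$. Since $N(tv)\geq ce^{t(h(v)-\eta/2)}$, the assertion follows.
\end{proof}

Thus $N$ is meromorphic on $\bC^n$. The next lemma uses the dimension count of Bernstein \cite{Be} and Lipshitz \cite{Li}.

\begin{lemma}\label{finite lemma}
The translates of $N$ by $\bZ^n$ span a finite-dimensional space over $\bC(\la)$. So do the translates of $1/N$.
\end{lemma}

\begin{proof}
It suffices to find, for each $j$, a nontrivial linear recurrence with polynomial coefficients in the direction of the unit vector $e_j$. Let $\theta_i=x_i\partial/\partial x_i$. There are at least $cL^{n+1}$ operators $\theta^\beta x_j^k$ with $|\beta|+k\leq L$.

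The average of $|B|^2$ over the torus is a nonzero polynomial $p(x)$, nonnegative for $x\geq0$ and vanishing on $\partial G$. Our operators send $p^s$ to $p^{s-L}$ times polynomials in $x$ of degree $O(L)$. These lie in a space of dimension $O(L^n)$ over $\bC(s)$. For large $L$ we get $\sum a_{\beta k}(s)\theta^\beta x_j^kp^s=0$, with polynomials $a_{\beta k}$ not all vanishing at $s=0$. When $\Real s$ and all $\Real\la_i$ are large, integration by parts gives
\[
\sum a_{\beta k}(s)(-\la)^\beta\int_Xx^{\la+ke_j-\mathbf 1}p^s\,dx=0.
\]
This persists for $\Real s>0$ by analyticity. Letting $s\to0$ gives a recurrence for $N$.

Next apply the same operators to $x_1\cdots x_nK$, noting that $\theta_i=z_i\partial/\partial z_i$ on functions of $x$. Restrict the results to a real $n$-plane $\prod_ie^{\sqrt{-1}\varphi_i}\bR$ on which $B\not\equiv0$. By \eqref{basis} they lie in a space of dimension $O(L^n)$ over $\bC$. So a nontrivial combination vanishes on the plane, and hence on $G$ by symmetry. By \eqref{series}, there are polynomials $p_k$, not all zero, with
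\begin{equation}\label{rec}
\sum_{k=0}^L\frac{p_k(\la)}{N(\la-ke_j)}=0
\end{equation}
at all integer points with every $\la_i\geq L+1$. After multiplication by $\prod_kN(\la-ke_j)$, the left side is holomorphic and of polynomial growth on $\{\Real\la_i\geq L+1\text{ for all }i\}$. Carlson's theorem, applied in each variable, shows that \eqref{rec} holds identically.
\end{proof}

The following is a several-variable analogue of theorems on reciprocals due to Harris and Sibuya \cite{HaSi} for differential equations and to van der Put and Singer \cite[Chapter 4]{PS} for sequences.

\begin{lemma}\label{unit lemma}
There is an integer $m\geq1$ such that $Q_v(\la)=N(\la+v)/N(\la)$ is rational for all $v\in m\bZ^n$.
\end{lemma}

\begin{proof}
The translates of $N$ generate a finitely generated extension of the field $\bC(\la)$. Let $Y$ be a normal projective variety over $\bC(\la)$ with this function field. By Lemma \ref{finite lemma}, the divisors of poles and of zeros of all the translates are bounded by one divisor on $Y$. Hence two of the functions $N(\la+ke_j)$, $k\in\bZ$, have the same divisor. Their quotient is regular on $Y$, so it is algebraic over $\bC(\la)$. An algebraic function that is meromorphic on $\bC^n$ is rational. Thus $Q_{m_je_j}$ is rational for some $m_j\geq1$, and we take $m=m_1\cdots m_n$.
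\end{proof}

We write $f^0$ for the leading homogeneous part of a polynomial $f$, and extend this multiplicatively to rational functions. The shape of \eqref{Horn} below is familiar from the Horn uniformization \cite{Ka}. What matters here is the sign of the coefficients, which comes from Lemma \ref{N lemma}.

\begin{prop}\label{Horn prop}
We have $a=n$. There are nonzero, pairwise nonproportional linear forms $\ell_i=\sum_jb_{ij}\la_j$, with rational $b_{ij}\geq0$ and $\sum_ib_{ij}=1$, such that for $\la>0$
\begin{equation}\label{Horn}
h(\la)=\sum_j\la_j\log\la_j-\sum_i\ell_i\log\ell_i+(\text{a linear function}).
\end{equation}
\end{prop}

\begin{proof}
Let $v\in m\bZ^n$. By Lemma \ref{N lemma}(ii), $Q_v(t\la)\to e^{v\cdot\nabla h(\la)}$ for $\la>0$. So $Q_v^0$ has degree zero and
\begin{equation}\label{gradient}
Q_v^0=e^{v\cdot\nabla h}.
\end{equation}
It follows that $\sum_jd\log Q^0_{me_j}\wedge d\la_j=0$. Let $f$ be an irreducible homogeneous polynomial, and define $b\in\mathbb Q^n$ by $\ord_fQ_v^0=b\cdot v$. The polar part of the last identity gives $df\wedge d(b\cdot\la)=0$ on $\{f=0\}$. Thus $b\cdot\la$ is constant, hence zero, on this cone. If $b\neq0$, then $f$ is proportional to $b\cdot\la$.

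The rational function $S_v=E(\la+v)/E(\la)$ has leading part $Q_v^0\prod_{j\leq a}\la_j^{-v_j}$. Collecting proportional factors, we obtain
\begin{equation}\label{S0}
S_v^0=\mathrm{const}\cdot\prod_i\ell_i(\la)^{-\ell_i(v)},\qquad\sum_i\ell_i=\la_1+\dots+\la_a,
\end{equation}
with nonzero, pairwise nonproportional rational linear forms $\ell_i$ independent of $v$. The second identity expresses $\deg Q_v^0=0$.

Now fix $v>0$ in $m\bZ^n$. For an irreducible polynomial $f$ put $f_k(\la)=f(\la+kv)$. Then
\[
\ord_{f_k}S_v=\ord_{f_{k-1}}E-\ord_{f_k}E.
\]
If $f_1=f$, this is zero. Otherwise the $f_k$ are pairwise nonproportional, and for large $k_0$
\begin{equation}\label{orbit}
\sum_{k\in\bZ}\ord_{f_k}S_v=\ord_{f_{-k_0}}E-\ord_{f_{k_0}}E\leq0.
\end{equation}
Indeed, $E$ is entire, and by Lemma \ref{N lemma}(ii) it does not vanish identically on $\{f_{-k_0}=0\}=\{f=0\}+k_0v$. All $f_k$ have the same leading part, so $1/S_v^0$ is a polynomial. Hence $\ell_i(v)\geq0$ for all such $v$, and the coefficients of $\ell_i$ are nonnegative.

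If $a<n$, then by \eqref{S0} no $\ell_i$ involves $\la_n$. By \eqref{gradient}, $u_n$ is then constant on the open subset $\{\nabla h(\la):\la>0\}$ of $\partial\Omega$, which is impossible. So $a=n$. Finally \eqref{gradient} and \eqref{S0} give $\partial_jh=\log\la_j-\sum_ib_{ij}\log\ell_i+\mathrm{const}$, and \eqref{Horn} follows from Euler's identity.
\end{proof}

The Hessian $H$ of $h$ satisfies $H\la=0$. Its entries are therefore
\begin{equation}\label{Hessian}
H_{jk}=-\kappa_{jk}\ \ (j\neq k),\qquad H_{jj}=\frac1{\la_j}\sum_{k\neq j}\la_k\kappa_{jk},\qquad\text{where }\kappa_{jk}=\sum_i\frac{b_{ij}b_{ik}}{\ell_i}.
\end{equation}
The adjugate of $H$ has the form $\Delta(\la)\,\la\la^t$ with a rational function $\Delta$.

\begin{lemma}\label{square lemma}
$\Delta$ is the square of a rational function times a product of powers of the $\la_j$ and $\ell_i$.
\end{lemma}

\begin{proof}
For $\la>0$, the map $\nabla h$ is a smooth inverse of the Gauss map of $\partial\Omega$. The product of the principal radii of curvature at $\nabla h(\la)$ is $|\la|^{n+1}\Delta(\la)$, which is thus positive. Laplace's method gives
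\[
N(\la)=(2\pi)^{\frac{n-1}2}e^{h(\la)}\Delta(\la)^{\frac12}\bigl(1+a_1(\la)+O(|\la|^{-2})\bigr)
\]
uniformly in closed subcones of $\{\la>0\}$, where $a_1$ is smooth and homogeneous of degree $-1$. Hence the term of degree $-1$ in the expansion of $\log Q_v$ is
\begin{equation}\label{subleading}
\tfrac12v^tHv+\tfrac12\partial_v\log\Delta.
\end{equation}

For $v>0$ in $m\bZ^n$ we compute this term again by factoring $S_v$. If $f^1$ is the homogeneous part of $f$ of degree $\deg f-1$, the corresponding part of $f_k$ is $f^1+k\partial_vf^0$. With $n_k=\ord_{f_k}S_v$, the factors $f_k$ together contribute
\[
\Bigl(\sum_kn_k\Bigr)\frac{f^1}{f^0}+\Bigl(\sum_kkn_k\Bigr)\partial_v\log f^0.
\]
If $\sum n_k\neq0$, then $f^0$ divides $1/S_v^0$ by \eqref{orbit}, so it is a constant times a product of forms $\ell_i$. The quotient $Q_v/S_v$ and the matrix $H$ contribute poles only along the hyperplanes $\la_j=0$ and $\ell_i=0$. Comparing with \eqref{subleading}, we find a rational function $T$ such that $\frac12\partial_v\log\Delta-\partial_v\log T$ has poles only along these hyperplanes. For any other irreducible hypersurface $\{g=0\}$, choose $v$ with $\partial_vg\not\equiv0$. Then $\ord_g\Delta=2\ord_gT$ is even.
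\end{proof}

The \emph{support} of $\ell_i$ is the set $\{j:b_{ij}>0\}$.

\begin{prop}\label{tree prop}
Any two supports are disjoint or nested, and $\{1,\dots,n\}$ is a support. There are rational $w_j>0$ such that a form with support $I$ is a multiple of $\sum_{j\in I}w_j\la_j$.
\end{prop}

\begin{proof}
\textbf{Claim 1.} \emph{Any two indices $j\neq k$ lie in a common support.}

A finite support function is continuous along segments, so \eqref{Horn} holds for $\la\geq0$. If the claim fails, it gives $h(e_j+e_k)=h(e_j)+h(e_k)$. Then $|z_j|$ and $|z_k|$ attain their maxima over $\overline G$ at a common point. This contradicts the smoothness of $\partial G$.

For $J\subset\{1,\dots,n\}$ with $|J|\geq2$, define $\Delta_J$ as we defined $\Delta$, using in \eqref{Hessian} only indices in $J$ and the restrictions of the $\ell_i$ to $\bC^J$. By Claim 1, all $\kappa_{jk}$ are positive for positive $\la\in\bR^J$.

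\textbf{Claim 2.} \emph{Lemma \ref{square lemma} holds for $\Delta_J$, with the nonzero restricted forms.}

Let $n\geq3$ and $\la_n\to0$. The entries of $H$ other than $H_{nn}$ have finite limits. The upper left block tends to the matrix for $\{1,\dots,n-1\}$. Also $\la_nH_{nn}$ tends to the sum $c$ of the $b_{in}$ over the forms that involve another variable, and $c>0$ by Claim 1. Expanding the $(1,1)$ cofactor gives $\la_n\Delta\to c\Delta_{\{1,\dots,n-1\}}$. Now take the coefficient of lowest order in $\la_n$ in the factorization of Lemma \ref{square lemma}. Removing the indices outside $J$ one at a time proves the claim.

\textbf{Claim 3.} \emph{The ratio $b_{ik}/b_{ij}$ is the same for all forms whose support contains $j$ and $k$.}

We have $\Delta_{\{j,k\}}=\kappa_{jk}/(\la_j\la_k)$. At $(\la_j,\la_k)=(t,1)$, the function $\kappa_{jk}$ is the sum of $b_{ik}/(t+b_{ik}/b_{ij})$ over these forms. If it had two distinct poles, it would have a simple zero between two consecutive poles, since its derivative is negative. This contradicts Claim 2.

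\textbf{Claim 4.} \emph{Two supports that meet are nested.}

Otherwise, after renumbering, there are restricted forms on $J=\{1,2,3\}$ with supports $\{1,2\}$ and $\{1,3\}$. From \eqref{Hessian},
\[
T:=\la_1\la_2\la_3\Delta_J=\la_1\kappa_{12}\kappa_{13}+\la_2\kappa_{12}\kappa_{23}+\la_3\kappa_{13}\kappa_{23}.
\]

Suppose first that no restricted form has support $J$. By Claims 1 and 3, $\kappa_{jk}=1/L_{jk}$, where $L_{jk}$ is a linear form in $\la_j,\la_k$ with positive coefficients. The numerator of $T$ is $\la_1L_{23}+\la_2L_{13}+\la_3L_{12}$. This is a combination of $\la_1\la_2$, $\la_1\la_3$, $\la_2\la_3$ with positive coefficients, hence a nondegenerate quadratic form. It is irreducible, contrary to Claim 2.

Suppose next that some restricted form has support $J$, and write it as $y_1+y_2+y_3$ with $y_j$ a multiple of $\la_j$. By Claim 3, every restricted form is a multiple of a partial sum of the $y_j$. On the plane $y_1+y_2+y_3=1$, the function $T$ is a positive constant times
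\[
y_1t_2t_3+y_2t_1t_3+y_3t_1t_2,\qquad t_j=1+\frac{\beta_j}{1-y_j},\quad\beta_1\geq0,\ \ \beta_2,\beta_3>0.
\]
The point $(-1-\beta_2-\beta_3,\,1+\beta_2,\,1+\beta_3)$ has no coordinate equal to $0$ or $1$, so no partial sum vanishes there. At this point $t_2=t_3=0$ and $t_1>0$. The displayed function vanishes there, with differential $t_1(y_2\,dt_3+y_3\,dt_2)\neq0$. Again Claim 2 is contradicted.

By Claims 1 and 4, the largest support containing $1$ is $\{1,\dots,n\}$. Let $w_j$ be the coefficients of a form with this support, and apply Claim 3.
\end{proof}

We describe nested eggs by trees. Let $\mathcal T$ be a family of nonempty subsets of $I_0=\{1,\dots,n\}$, any two disjoint or nested, containing $I_0$ and all singletons. The \emph{children} of $I\in\mathcal T$ are its maximal proper subsets $C$ in $\mathcal T$; we write $C\prec I$. Given numbers $s_C>0$ for $C\neq I_0$, set
\begin{equation}\label{tree}
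P_{\{j\}}=x_j,\quad P_I=\sum_{C\prec I}P_C^{s_C},\qquad\qquad\nu_{\{j\}}=\la_j,\quad\nu_I=\sum_{C\prec I}\frac{\nu_C}{s_C}.
\end{equation}
The nested eggs are the domains $\{P_{I_0}<1\}$ with all $s_C$ integers. Deleting superfluous sets, we may assume for them that $s_C\geq2$ whenever $|C|\geq2$.

\begin{proof}[Proof of Theorem \ref{Reinhardt thm}\textup{(a)}]
Suppose $K$ is holonomic. Let $\mathcal T$ consist of the supports and the singletons. Put $y_I=\sum_{j\in I}w_j\la_j$. Write the form with support $I$ as $b_Iy_I$, and put $b_I=0$ if there is none. Let $A_I=\sum_{I'\supseteq I}b_{I'}$, and let $s_C=A_I/A_C'$ be defined for $C\prec I$ through $A_C'=A_I^2/A_C$, that is,
\[
s_C=A_C/A_I.
\]
These are rational numbers. Since $\sum_ib_{ij}=1$, we have $A_{\{j\}}w_j=1$, and therefore $\nu_I=A_Iy_I$ for all $I$. By the weighted inequality of arithmetic and geometric means, applied inductively, the maximum of $\log x^\la$ on $\{P_{I_0}\leq1\}$ is
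\[
\sum_I\sum_{C\prec I}\frac{\nu_C}{s_C}\log\frac{\nu_C}{s_C\nu_I}=\sum_I\sum_{C\prec I}A_Iy_C\log\frac{y_C}{y_I}=\sum_j\la_j\log(w_j\la_j)-\sum_Ib_Iy_I\log y_I.
\]
This differs from \eqref{Horn} by a linear function. A complete logarithmically convex Reinhardt domain is determined by $h$. Hence $G=\{P_{I_0}<1\}$ after a dilation.

It remains to show that the $s_C$ are integers. We first check, going down the tree, that each $P_C^{s_C}$ is a polynomial in $x$. As it is weighted homogeneous and rotation invariant, it suffices to show that it is smooth in $z$ near $0$. Let $C\prec I$, choose $k\in I\setminus C$, and set the variables outside $C\cup\{k\}$ equal to zero. Then $P_I=P_C^{s_C}+x_k^e$ for some $e>0$. If $I=I_0$, smoothness follows because, near $e_k$, the boundary expresses $|z_k|$ as a smooth function of the other variables. If $I\neq I_0$, then by induction $P_I$ is smooth where it is positive, and we put $z_k=1$.

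So all $P_C^{s_C}$ and all $P_C$ are polynomials. Each $P_C$ is squarefree. This is clear for a singleton. Otherwise $P_C=P'+P''$ with nonconstant weighted homogeneous polynomials in disjoint variables. A repeated factor would divide the weighted Euler derivative in the first set of variables, which is $P'$, and hence also $P''$; this is impossible. Since $P_C^{s_C}$ is a polynomial and $P_C$ is squarefree, $s_C$ is an integer.

Conversely, for a nested egg, repeated use of Dirichlet's integral gives
\begin{equation}\label{Gamma}
\frac1{N(\la)}=\mathrm{const}\cdot\nu_{I_0}\prod_{|I|\geq2}\frac{\Gamma(\nu_I)}{\prod_{C\prec I}\Gamma(\nu_C/s_C)}.
\end{equation}
Let $M$ be the product of all $s_C$. On each residue class $\la=\la^0+M\alpha$, this is a polynomial in $\alpha$ times a quotient of Gamma factors whose arguments are affine in $\alpha$ with integer slopes. The generating series of such a proper hypergeometric term is holonomic \cite{WZ}. By \eqref{series}, $K$ is a finite sum of monomials times such series in $x_1^M,\dots,x_n^M$, so it is holonomic.
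\end{proof}

\section{Proof of Theorem \ref{Reinhardt thm}, parts (b) and (c)}\label{sec alg}

We need a lemma, proved by Landau's method \cite{La}. Write $(c)_k=\Gamma(c+k)/\Gamma(c)$.

\begin{lemma}\label{Eisenstein}
Let $\alpha,\beta$ be positive rational numbers that are not integers, $e$ a positive integer, and $p\in\mathbb Q[k]$ nonzero. Then $\sum_kp(k)\dfrac{(\alpha+\beta)_{ek}}{(\alpha)_{ek}}t^k$ is not algebraic.
\end{lemma}

\begin{proof}
By Eisenstein's theorem, only finitely many primes divide the denominators of an algebraic series with rational coefficients. Let $\langle c\rangle\in(0,1]$ be the representative of $c$ modulo $\bZ$. Since $\alpha,\beta\notin\bZ$, there is a sign $\epsilon$ with $\langle\epsilon\alpha\rangle<\langle\epsilon(\alpha+\beta)\rangle$. Let $\ell$ be a large prime congruent to $\epsilon$ modulo a common denominator of $\alpha$ and $\beta$. For $c\in\{\alpha,\alpha+\beta\}$, the least integer $i\geq0$ with $c+i\equiv0\pmod\ell$ is $\ell\langle\epsilon c\rangle-c$. So for all $k$ in a subinterval of $[0,\ell]$ of length comparable to $\ell$, the prime $\ell$ divides $(\alpha)_{ek}$ but not $(\alpha+\beta)_{ek}$. Only boundedly many of these $k$ have $p(k)\equiv0\pmod\ell$. Hence $\ell$ divides a denominator, and there are infinitely many such primes.
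\end{proof}

\begin{proof}[Proof of Theorem \ref{Reinhardt thm}\textup{(b), (c)}]
Suppose $K$ is algebraic. By (a), we may assume that $G$ is a nested egg given by \eqref{tree}, with $s_C\geq2$ whenever $|C|\geq2$. If no set has two children with exponents at least $2$, then $G$ is a chain egg. Assume instead that $I$ has distinct children $C,C'$ with $s_C,s_{C'}\geq2$. Pick $j\in C$ and $j'\in C'$. With $M$ as above, put
\[
\la_j=1+Mk,\qquad\la_{j'}=1,\qquad\la_l=M\quad(l\neq j,j').
\]
Algebraic power series remain algebraic when one extracts a Taylor coefficient in some of the variables, or the terms in an arithmetic progression. So $\sum_{k\geq0}t^k/N(\la)$ is algebraic.

The factors of \eqref{Gamma} that depend on $k$ are $\nu_{I_0}$ and the quotients $\Gamma(\nu_J)/\Gamma(\nu_{J'}/s_{J'})$ with $j\in J'\prec J$. The difference $\nu_J-\nu_{J'}/s_{J'}$ involves only the $\la_l$ with $l\in J\setminus J'$. If $J\neq I$, then $j'\notin J\setminus J'$, so the difference is a positive integer and the quotient is a polynomial in $k$. If $J=I$, the difference is a number $\beta\equiv1/m'\pmod\bZ$, where $m'$ is a multiple of $s_{C'}$. In the same way $\nu_C/s_C=\alpha+ek$, with $e$ a positive integer and $\alpha\notin\bZ$. This contradicts Lemma \ref{Eisenstein}.

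Conversely, let $G$ be a chain egg with blocks of sizes $n_0,\dots,n_k$. Write $\la=\alpha+\mathbf 1$, $\nu_0=|\alpha^{(0)}|+n_0$ and $\nu_i=\nu_{i-1}/s_i+|\alpha^{(i)}|+n_i$. Put
\[
\Phi_i(t)=\sum_{\alpha^{(0)},\dots,\alpha^{(i)}}\Gamma(\nu_0)\prod_{l=1}^i\frac{\Gamma(\nu_l)}{\Gamma(\nu_{l-1}/s_l)}\prod_{l=0}^i\frac{(x^{(l)})^{\alpha^{(l)}}}{\alpha^{(l)}!}\;t^{-\nu_i}
\]
for $t$ near $1$ and $z$ near $0$. By \eqref{Gamma}, $K$ is a constant times $\Phi_k'(1)$. Summation over $\alpha^{(i)}$ by the binomial series gives
\[
\Phi_0(t)=\frac{(n_0-1)!}{(t-|z^{(0)}|^2)^{n_0}},\qquad\Phi_i(t)=(-\partial_t)^{n_i}\Bigl[\Phi_{i-1}\bigl((t-|z^{(i)}|^2)^{1/s_i}\bigr)\Bigr].
\]
Hence $K$ lies in the field obtained from $\bC(z,\bar z)$ by adjoining successively $t_{i-1}=(t_i-|z^{(i)}|^2)^{1/s_i}$, starting from $t_k=1$. So $K$ is algebraic of degree $d\leq s_1\cdots s_k$.

If $k\geq1$, take a boundary point with $|z^{(k)}|=1$. A line through it in a direction of the block $z^{(0)}$ has order of contact $2s_1\cdots s_k$. Theorem \ref{type thm} now gives
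\[
2s_1\cdots s_k\leq\sup r(\xi)\leq2R\leq2d\leq2s_1\cdots s_k,
\]
which also holds for $k=0$. This proves (b), and (c) is the case $d=1$.
\end{proof}

\section{Domains without symmetry}\label{sec general}

Theorem \ref{Reinhardt thm} suggests the following.

\begin{conj}
A smoothly bounded pseudoconvex domain in $\bC^n$ with algebraic Bergman kernel is biholomorphic to a chain egg by an algebraic map.
\end{conj}

We confirm that the conjecture predicts the right local model at every boundary point whose model is rotation invariant. No symmetry of $G$ is assumed. The scaling argument follows Boas, Straube and Yu \cite{BSY}.

\begin{thm}\label{model thm}
Let $G\subset\bC^n$ be a smoothly bounded pseudoconvex domain with algebraic Bergman kernel. Suppose that in holomorphic coordinates $(z,w)\in\bC^{n-1}\times\bC$ centered at $\xi\in\partial G$ it is given by
\[
\Real w>P(z)+o\bigl(|w|+P(z)\bigr).
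\]
Here $P$ is a polynomial in $|z_1|^2,\dots,|z_{n-1}|^2$, positive for $z\neq0$, and there are $m_j>0$ with $P(t^{1/m_1}z_1,\dots,t^{1/m_{n-1}}z_{n-1})=tP(z)$ for $t>0$. Then $G'=\{|w|^2+P(z)<1\}$ is a chain egg, up to a dilation.
\end{thm}

\begin{proof}
Replacing the coordinates by their Taylor polynomials of high order preserves the hypothesis. We may thus assume that $K$, transformed to these coordinates, is algebraic. Put
\[
K_t(z,w)=t^{2+\sum2/m_j}K(t^{1/m_1}z_1,\dots,t^{1/m_{n-1}}z_{n-1},tw),\qquad D_\varepsilon=\{\Real w+\varepsilon|w|>(1-\varepsilon)P(z)\}.
\]
The rescaled domains converge to $D_0$, which is therefore pseudoconvex. The algebraic map
\[
(z,w)\mapsto\Bigl(\bigl(z_j\,(\tfrac2{1+w})^{2/m_j}\bigr)_j,\ \tfrac{1-w}{1+w}\Bigr)
\]
takes $D_0$ biholomorphically onto $G'$. So $G'$ is a smoothly bounded pseudoconvex Reinhardt domain.

We claim that $K_t\to K_{D_0}$ pointwise on $D_0$ as $t\to0$. Every compact subset of $D_0$ eventually lies in the rescaled domains, so $\limsup K_t\leq K_{D_0}$. Given $0<\varepsilon\leq\frac12$, there is a neighborhood $U$ of $\xi$ with $G\cap U\subset D_\varepsilon$. Then $\exp(-\sqrt w)$ is a local peak function at $\xi$, and hence $K_G/K_{G\cap U}\to1$ at $\xi$ \cite{Ho,Ni}. As $D_\varepsilon$ is invariant under the scaling, $\liminf K_t\geq K_{D_\varepsilon}$. The functions
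\[
z^\alpha(1-w)^k(1+w)^{-k-2-\sum2(\alpha_j+1)/m_j}
\]
correspond to the monomials on $G'$, so they span a dense subspace of $A^2(D_0)$. They belong to $A^2(D_{1/2})$, because $|1+w|\geq c(1+|w|)$ and $P\leq3|w|$ there. By dominated convergence, the norm on $D_\varepsilon$ of any linear combination tends to its norm on $D_0$. Thus $K_{D_\varepsilon}\to K_{D_0}$, and the claim follows.

The $K_t$ satisfy polynomial equations of a fixed total degree. Normalizing their coefficients and passing to a limit, we see that $K_{D_0}$ is algebraic. Hence so is $K_{G'}$, and Theorem \ref{Reinhardt thm}(b) applies.
\end{proof}

For example, a smoothly bounded pseudoconvex domain in $\bC^3$ has a transcendental Bergman kernel as soon as one boundary point has the model $\Real w>|z_1|^{2p}+|z_2|^{2q}$ with integers $p,q\geq2$.

\begin{thebibliography}{99}
\bibitem{Be} I. N. Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. 6 (1972).
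\bibitem{Bo} H. P. Boas, \emph{Extension of Kerzman's theorem on differentiability of the Bergman kernel function}, Indiana Univ. Math. J. 36 (1987).
\bibitem{BFS} H. P. Boas, S. Fu, E. J. Straube, \emph{The Bergman kernel function: explicit formulas and zeroes}, Proc. Amer. Math. Soc. 127 (1999).
\bibitem{BSY} H. P. Boas, E. J. Straube, J. Yu, \emph{Boundary limits of the Bergman kernel and metric}, Michigan Math. J. 42 (1995).
\bibitem{Ca80} D. Catlin, \emph{Boundary behavior of holomorphic functions on pseudoconvex domains}, J. Differential Geom. 15 (1980).
\bibitem{Ca87} D. Catlin, \emph{Subelliptic estimates for the $\bar\partial$-Neumann problem on pseudoconvex domains}, Ann. of Math. 126 (1987).
\bibitem{CKMM} D. Chakrabarti, A. Konkel, M. Mainkar, E. Miller, \emph{Bergman kernels of elementary Reinhardt domains}, arXiv:1909.03164.
\bibitem{DA78} J. P. D'Angelo, \emph{A note on the Bergman kernel}, Duke Math. J. 45 (1978).
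\bibitem{DA82} J. P. D'Angelo, \emph{Real hypersurfaces, orders of contact, and applications}, Ann. of Math. 115 (1982).
\bibitem{DA94} J. P. D'Angelo, \emph{An explicit computation of the Bergman kernel function}, J. Geom. Anal. 4 (1994).
\bibitem{DF} K. Diederich, J. E. Forn{\ae}ss, \emph{Pseudoconvex domains with real-analytic boundary}, Ann. of Math. 107 (1978).
\bibitem{EXX1} P. Ebenfelt, M. Xiao, H. Xu, \emph{Algebraicity of the Bergman kernel}, arXiv:2007.00234.
\bibitem{EXX2} P. Ebenfelt, M. Xiao, H. Xu, \emph{Algebraic Bergman kernels and finite type domains in $\bC^2$}, arXiv:2111.07175.
\bibitem{Fe} C. Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. 26 (1974).
\bibitem{FH} G. Francsics, N. Hanges, \emph{The Bergman kernel of complex ovals and multivariable hypergeometric functions}, J. Funct. Anal. 142 (1996).
\bibitem{HaSi} W. A. Harris, Y. Sibuya, \emph{The reciprocals of solutions of linear ordinary differential equations}, Adv. Math. 58 (1985).
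\bibitem{Ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965).
\bibitem{HS} C.-Y. Hsiao, N. Savale, \emph{Bergman--Szeg\H{o} kernel asymptotics in weakly pseudoconvex finite type cases}, J. Reine Angew. Math. 791 (2022).
\bibitem{Huo} Z. Huo, \emph{The Bergman kernel on some Hartogs domains}, arXiv:1507.01868.
\bibitem{JT} M. Jabbari, X. Tang, \emph{An index theorem for quotients of Bergman spaces on egg domains}, arXiv:2009.10788.
\bibitem{Ka} M. M. Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. 290 (1991).
\bibitem{Ko} J. J. Kohn, \emph{Subellipticity of the $\bar\partial$-Neumann problem on pseudo-convex domains: sufficient conditions}, Acta Math. 142 (1979).
\bibitem{La} E. Landau, \emph{Eine Anwendung des Eisensteinschen Satzes auf die Theorie der Gaussschen Differentialgleichung}, J. Reine Angew. Math. 127 (1904).
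\bibitem{Li} L. Lipshitz, \emph{$D$-finite power series}, J. Algebra 122 (1989).
\bibitem{Ni} N. Nikolov, \emph{Localization of invariant metrics}, Arch. Math. 79 (2002).
\bibitem{OT} T. Ohsawa, K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987).
\bibitem{Pa} J.-D. Park, \emph{New formulas of the Bergman kernels for complex ellipsoids in $\bC^2$}, Proc. Amer. Math. Soc. 136 (2008).
\bibitem{PS} M. van der Put, M. F. Singer, \emph{Galois theory of difference equations}, Lecture Notes in Math. 1666, Springer, 1997.
\bibitem{WZ} H. S. Wilf, D. Zeilberger, \emph{An algorithmic proof theory for hypergeometric (ordinary and ``$q$'') multisum/integral identities}, Invent. Math. 108 (1992).
\end{thebibliography}

\end{document}
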